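# From a two-frequency torus to chaos of arbitrarily high dimension in rings of Lorenz oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rings of identical Lorenz oscillators can pass directly from two-frequency quasiperiodicity to chaos of arbitrarily high dimension. For every $m\ge2$ and every even $N\ge32m$ we construct a path of cyclically symmetric couplings of $N$ oscillators. Along it a stable quasiperiodic two-torus persists, a chaotic set appears in a homoclinic explosion, and a chaotic attractor is born in a boundary crisis. At every point of the path, any attractor in the trapping region other than the torus has positive entropy, topological dimension at least $m+1$, and Kaplan–Yorke dimension above $2m+1$. For Rayleigh parameter near one and large $N$, the couplings can be arbitrarily close to the unidirectional nearest-neighbor coupling.

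**When a regular motion turns chaotic, the first strange attractor is usually low dimensional. Simulations of three coupled Lorenz oscillators have indicated that this stage can be skipped, with an attractor of dimension close to four appearing at once. Simulations cannot exclude low-dimensional attractors in narrow parameter windows, and they do not tell how large the jump can be. Here both matters are settled for longer rings with weighted coupling. One rotating wave acts as a pump for many others. On a stable two-torus the pump is depleted and these waves are damped. On the chaotic set the depletion is weaker and all of them are excited together. The dimension of the first chaotic attractor can thus be proportional to the number of oscillators.**

## I. Introduction

Chaotic attractors of dimension larger than three are commonly reached through further instabilities of a low-dimensional one. Transitions without that intermediate step have been observed numerically in connection with quasiperiodicity [1,2]. In particular, Pazó and Matías [3,4] found an attractor of Kaplan–Yorke dimension slightly above four in a ring of three Lorenz oscillators. They proposed that a chaotic set is created in a heteroclinic explosion and becomes attracting in a boundary crisis, while stable tori persist. Their scenario rests on numerical evidence and on an analogy with the Lorenz model.

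Rigorous results are of two kinds. The first concerns flows specified by geometric hypotheses. Shilnikov and Turaev [5] showed that the disappearance of a saddle-node cycle or torus can produce solenoids and Anosov attractors, and Lorenz attractors of any expanding dimension were constructed in Ref. [6]. The second concerns local bifurcations whose normal form is the three-dimensional Shimizu–Morioka system [7,8]. Capiński, Turaev and Zgliczyński [9] proved that this system has a Lorenz attractor, by verifying a criterion of Shilnikov [10]. To our knowledge, no direct transition to high-dimensional chaos has been proved for coupled Lorenz oscillators.

We give such a proof, with no upper limit on the dimension. Several ideas come from earlier work. The rescaling of Sec. III C adapts that of Karatetskaia *et al.* [8] for a $\mathbb Z_4$-symmetric equilibrium to the $1{:}2$ Hopf resonance [11]. Tuning a linear coupling to obtain a degenerate bifurcation is in the spirit of Ref. [12]. The additional waves are excited by a transverse instability of blowout type [13]. The volume argument of Sec. VI B extends one of Turaev and Shilnikov [14].

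Section II presents the system and the result. Section III derives amplitude equations, and Sec. IV analyzes their three-dimensional core through a return map. Section V deals with the invariant tori, and Sec. VI completes the proof. Remarks and conclusions follow in Secs. VII and VIII.

## II. System and overall picture

We consider $N$ identical oscillators coupled by partial replacement,

$$
\dot x_j=\sigma(y_j-x_j),\qquad
\dot y_j=R\sum_{n}w_nx_{j-n}-y_j-x_jz_j,\qquad
\dot z_j=x_jy_j-bz_j, \tag{1}
$$

with indices modulo $N$ and real weights satisfying $\sum_nw_n=1$. As in Ref. [4], $\sigma=20$ and $b=3$. The nearest-neighbor coupling of that work is $w_n=\delta_{n1}$. For even $N$, the subspace $\mathcal N$ in which opposite oscillators are synchronized is invariant.

A *stable set* will be a nonempty, compact, invariant, Lyapunov stable set. An *attractor* is a stable set containing no smaller one. Every stable set contains an attractor, and every transitive stable set is one. An *attracting set* is the maximal invariant set of a trapping region. Attracting sets $K_s$ *continue one another* if a trapping region defining $K_s$ also defines $K_{s'}$ for $s'$ near $s$.

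**Theorem.** *Let $1<R<32.5$, let $m\ge2$, and let $N\ge32m$ be even. There are a continuous path of weights $w(s)$, $0\le s\le1$, attracting sets $K_s$ of Eq. (1) that continue one another, and a constant $c>0$, with the following properties.*

1. *For every $s$, $K_s$ contains an attracting two-torus $\mathcal T_s$. The motion on it is quasiperiodic, with a winding number independent of $s$.*
2. *For every $s$ and every ergodic measure on $K_s\setminus\mathcal T_s$, the $2m+1$ largest Lyapunov exponents add up to at least $c$. Hence the Kaplan–Yorke dimension exceeds $2m+1$.*
3. *For every $s$, every stable set in $K_s\setminus\mathcal T_s$ has topological entropy at least $c$. It contains the $(m+1)$-dimensional unstable manifold of a fixed quasiperiodic $m$-torus $\mathcal S$. In particular, $K_s$ contains at most one attractor besides $\mathcal T_s$.*
4. *For $s$ near $0$, every orbit in $K_s\setminus\mathcal N$ tends to $\mathcal T_s$. On an intermediate interval, $K_s\setminus\mathcal N$ contains a compact invariant set of positive entropy. In both ranges $\mathcal T_s$ is the only attractor in $K_s$. For $s$ near $1$ the second attractor exists.*

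*Moreover, for given $m$, the distance $\sup_s\sum_n|w_n(s)-\delta_{n1}|$ can be made arbitrarily small by taking $R$ close to $1$ and $N$ large.*

For example, $128$ oscillators at $R=30$ suffice for a transition from a two-torus to an attractor of topological dimension at least five and Kaplan–Yorke dimension above nine. Statements 1–3 hold throughout the explosion and the crisis, so no window of low-dimensional chaos is left.

The construction uses $m+1$ rotating waves. A *pump* $B_1$ drives its subharmonic, the *signal* $B_0$, and this pair follows a Lorenz route to chaos. The pump also feeds the *passengers* $B_2,\dots,B_m$. Their threshold is placed between the mean pump level on the torus and the mean pump level on the chaotic set.

## III. Reduction to amplitude equations

### A. Linear modes

Let $x_*^2=b(R-1)$, $x_j=x_*(1+\xi_j)$ and $V_j=\sigma(z_j-R+1)$. Eliminating $y_j$ gives

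$$
\begin{aligned}
&\ddot\xi_j+(\sigma+1)\dot\xi_j+\sigma R\Big(\xi_j-\sum_nw_n\xi_{j-n}\Big)+V_j+V_j\xi_j=0,\\
&(\partial_t+b)V_j=x_*^2(\partial_t+2\sigma)(\xi_j+\xi_j^2/2).
\end{aligned}\tag{2}
$$

Put $W_k=\sum_nw_ne^{-2\pi ikn/N}$. These numbers are free, apart from $W_0=1$ and $W_{-k}=\overline{W_k}$. The three eigenvalues of the Fourier mode $k$ at $\xi=V=0$ solve

$$
\Phi(\lambda)=\sigma RW_k,\qquad
\Phi(\lambda)=\lambda^2+21\lambda+20R+\chi(\lambda),\qquad
\chi(\lambda)=x_*^2\frac{\lambda+40}{\lambda+3}.\tag{3}
$$

We can therefore *assign* an eigenvalue $\lambda$ to a mode $0<k<N/2$ by setting $W_k=\Phi(\lambda)/\sigma R$.

Let $\omega_*^2=\max(0,\,37x_*^2/21-9)$. If $i\omega$ with $\omega>\omega_*$ is assigned, then it is simple and the other two eigenvalues are stable. To see this, note that

$$
\operatorname{Re}\Phi(i\omega)=20R-\omega^2+x_*^2\Big(1+\frac{111}{9+\omega^2}\Big),\qquad
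\operatorname{Im}\Phi(i\omega)=\omega\Big(21-\frac{37x_*^2}{9+\omega^2}\Big).
$$

The real part is even and has negative derivative for $\omega>0$. So $\Phi'(i\omega)\neq0$, and a second imaginary root could only be $-i\omega$. This is excluded by $\operatorname{Im}\Phi(i\omega)\ne0$. As $\omega\to\infty$, the real parts of the other roots tend to $-3$ and $-21$. By continuity they are negative for all $\omega>\omega_*$.

Modes with no assigned eigenvalue are given $W_k=1$. Their characteristic polynomial is $\lambda^3+24\lambda^2+3(20+R)\lambda+120(R-1)$, which is stable for $1<R<32.5$.

For the last assertion of the theorem we take $R\le3/2$ and give these modes the nearest-neighbor values $W_k=e^{-2\pi ik/N}$ instead. Then $\omega_*=0$, and

$$
\begin{aligned}
(9+\omega^2)\big(|\Phi(i\omega)|^2-400R^2\big)={}&\omega^6+(456-46R)\omega^4+(129R^2-5880R+9360)\omega^2\\
&+14400(R-1)(2R-1)
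\end{aligned}
$$

has positive coefficients. No root crosses the imaginary axis as $W_k$ moves along the unit circle, so these modes are again stable.

### B. Nonlinear coefficients

Let $k_1=2$ and $k_l=8l-10$ for $2\le l\le m$. Choose a Diophantine vector $\Omega=(\Omega_1,\dots,\Omega_m)$ with components above $2\omega_*$, and assign eigenvalues as in Table I. The wave numbers listed are distinct and smaller than $N/2$.

| Role | Wave number | Eigenvalue |
|---|---|---|
| Signal $B_0$ | $1$ | $i\Omega_1/2$ |
| Pump and passengers $B_l$, $l\ge1$ | $k_l$ | $i\Omega_l$ |
| Damped harmonics, $l\ge1$ | $2k_l$ | $2i\Omega_l-\eta_l$ |
| Damped sum modes, $l\ge2$ | $k_l+2$ | $i(\Omega_l+\Omega_1)-\eta_l'$ |

TABLE I: Assigned eigenvalues. The $\eta_l,\eta'_l$ are small complex numbers with positive real part.

The equilibrium has an attracting center manifold with complex coordinates $B_0,\dots,B_m$, of any prescribed finite smoothness. We unfold it by varying the $m+1$ critical eigenvalues. By the reduction principle, stability can be decided on this manifold. The half turn of the ring changes only the sign of $B_0$. Thus $\mathcal N$ is given by $B_0=0$, and the dynamics on $\mathcal N$ does not involve $W_1$.

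The only resonance is the $1{:}2$ one. To any finite order, the normal form is therefore

$$
\dot B_0=B_0f_0+\bar B_0B_1g_0,\qquad
\dot B_1=B_1f_1+B_0^2g_1,\qquad
\dot B_l=B_lf_l\quad(l\ge2),\tag{4}
$$

where the $f$'s and $g$'s are polynomials in $|B_0|^2,\dots,|B_m|^2$, $B_0^2\bar B_1$ and $\bar B_0^2B_1$. Let $q=g_0(0)g_1(0)$, and let $c_{lj}$ be the coefficient of $|B_j|^2$ in $f_l$, for $l,j\ge1$.

By Eq. (2), two distinct waves of frequencies $\omega,\omega'$ force their sum with the coefficient

$$
Q(\omega,\omega')=\chi(i\omega)+\chi(i\omega')+\chi(i\omega+i\omega').
$$

A single wave forces its second harmonic with $Q(\omega,\omega)/2$. A resonant force enters the amplitude equation of a wave of frequency $\omega$ divided by $-\Phi'(i\omega)$. A damped mode with eigenvalue $i\omega-\eta$ responds at frequency $\omega$ with the factor $-1/[\eta\,\Phi'(i\omega)]+O(1)$. In terms of

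$$
H(\omega,\omega')=\frac{Q(\omega,\omega')\,Q(\omega+\omega',-\omega')}{\Phi'(i\omega)\,\Phi'(i\omega+i\omega')},
$$

we obtain

$$
q=\tfrac12H\big(\tfrac{\Omega_1}2,\tfrac{\Omega_1}2\big),\qquad
c_{ll}=\frac{H(\Omega_l,\Omega_l)}{2\eta_l}+O(1),\qquad
c_{l1}=\frac{H(\Omega_l,\Omega_1)}{\eta_l'}+O(1)\quad(l\ge2).\tag{5}
$$

The formula for $c_{ll}$ includes $l=1$. Also $c_{1l}=O(1/|\eta'_l|)$ for $l\ge2$. All other $c_{lj}$, and the remainders in Eq. (5), are bounded for small $\eta,\eta'$. Indeed, by rational independence, no other combination frequency approaches an eigenvalue.

For large $\omega$,

$$
H(\omega,\omega)=-\frac{9x_*^4}{8\omega^2}\Big(1+\frac{85}{4i\omega}+O(\omega^{-2})\Big).
$$

So the rational function $\operatorname{Im}H$ does not vanish identically, even on the diagonal. For almost every $\Omega$, all values of $H$ in Eq. (5) are nonreal. For nonreal $H$, the quantity $\operatorname{Re}(H/\eta)$ takes arbitrarily large values of both signs with $\eta$ small and $\operatorname{Re}\eta>0$.

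We first fix $\eta_1$ and the $\eta_l'$, and then take $\eta_2,\dots,\eta_m$ much smaller. This yields

$$
\operatorname{Im}q\neq0,\qquad \kappa:=-2\operatorname{Re}c_{11}>0,\qquad
\operatorname{Re}c_{l1}>0,\qquad \operatorname{Re}c_{ll}\to-\infty\quad(l\ge2),\tag{6}
$$

where the other coefficients stay bounded in the last limit, and $\kappa$ and $\operatorname{Re}c_{l1}$ stay away from zero. Conjugating $B_0$ and $B_1$ if necessary, we assume $\operatorname{Im}q>0$. We also scale $B_1$ so that $|g_0(0)|=1$.

In the nearest-neighbor version, at most $6m$ of the $W_k$ have been modified, and $\sum_n|\Delta w_n|\le\sum_k|\Delta W_k|$. For small $\Omega,\eta,\eta'$ the new values are close to $\Phi(0)/\sigma R=3-2/R$. For large $N$ the old ones are close to $1$. The path constructed below is arbitrarily close to the bifurcation point, so this gives the last assertion of the theorem.

### C. Rescaling

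Let $a>0$ be small. A superscript $0$ denotes the value at $|B_1|=a$, with all other amplitudes zero. Write $g_0^0=Ge^{2i\psi}$ with $G>0$, and $f_0^0-\frac i2\operatorname{Im}f_1^0=h+i\Delta$. Each $f_l^0$ equals the corresponding eigenvalue plus $O(a^2)$. Given numbers $\alpha,\delta,\zeta$, we may thus choose the eigenvalues so that

$$
\begin{gathered}
h=-\tfrac12\kappa a^2\alpha,\qquad
\Delta=Ga-\tfrac12\kappa^2a^3\big(\delta+\tfrac14\alpha^2\big),\\
\operatorname{Re}f_1^0=0,\qquad
\operatorname{Re}f_l^0=\kappa^2a^4\zeta\operatorname{Re}c_{l1}\quad(l\ge2).
\end{gathered}
$$

Here $G=1+O(a)$. The pair $p=(\alpha,\delta)$ is controlled by $W_1$ alone. The linear frequencies of $B_1,\dots,B_m$ remain free. We write them as $\Omega+\vartheta$, with $\vartheta$ in a small fixed ball, and all estimates are uniform in $\vartheta$.

Put $B_1=\rho e^{i\theta}$ and $B_0=(u+iv)e^{i(\theta/2+\psi+\pi/4)}$. Consider the region $\rho-a=O(a^3)$, $u=O(a^{5/2})$, $v=O(a^{7/2})$, $B_l=O(a^2)$ for $l\ge2$. There $\dot\theta=\operatorname{Im}f_1^0+O(a^4)$, and Eq. (4) gives

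$$
\begin{aligned}
\dot u&=hu-(\Delta+G\rho)v+O(a^4|B_0|),\\
\dot v&=hv+(\Delta-G\rho)u+O(a^4|B_0|),\\
\dot\rho&=-\kappa a^2(\rho-a)-(\operatorname{Im}q)u^2+a\sum_{j\ge2}\operatorname{Re}c_{1j}|B_j|^2+O(a^6).
\end{aligned}
$$

With $U^2=\kappa^3a^5/(2\operatorname{Im}q)$, introduce

$$
\begin{gathered}
\tau=\kappa a^2t,\qquad u=UX,\qquad v=-\tfrac12\kappa aU\big(Y+\tfrac12\alpha X\big),\\
\rho=a-\tfrac12\kappa^2a^3Z,\qquad
B_l=\kappa a^2\big|\operatorname{Re}c_{l1}/\operatorname{Re}c_{ll}\big|^{1/2}\beta_l .
\end{gathered}
$$

Substitution yields

$$
\begin{aligned}
X'&=Y+O(a),\\
Y'&=(\delta-Z)X-\alpha Y+O(a),\\
Z'&=-Z+X^2+\sum_{j\ge2}e_j|\beta_j|^2+O(a),\\
\theta'&=\varpi_1+O(a^2),\\
\beta_l'&=i\big[\varpi_l+O(a^2)\big]\beta_l+a^2\gamma_l\Big[\zeta-Z-|\beta_l|^2+\sum_{j\ge2,\,j\ne l}e_{lj}|\beta_j|^2+O(a)\Big]\beta_l .
\end{aligned}\tag{7}
$$

The brackets are real, $\gamma_l=\kappa\operatorname{Re}c_{l1}>0$, and $\varpi_l=\operatorname{Im}f_l^0/(\kappa a^2)$. The constants $e_j,e_{lj}$ are $O(1/|\operatorname{Re}c_{jj}|)$, so Eq. (6) makes them as small as we wish.

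We call Eq. (7) the *truncated system*. Its error terms do not depend on $\theta$ or on the phases of the $\beta_l$. The *full system* on the center manifold has additional terms that are $O(a^n)$ in $C^r$, parameter derivatives included. Here $n$ and $r$ are as large as desired. We work with $\theta$ modulo $4\pi$. This is a double cover, in which $(X,Y,\theta)$ and $(-X,-Y,\theta+2\pi)$ describe the same state.

The choices will be made in this order: an arc of values of $p$ and the number $\zeta$; the size of the $e$'s; then $r$ and $n$; and finally $a$.

## IV. Description in terms of a return map

For vanishing $a$ and $e_j$, the first three equations of (7) form the Shimizu–Morioka system

$$
X'=Y,\qquad Y'=(\delta-Z)X-\alpha Y,\qquad Z'=-Z+X^2 .\tag{8}
$$

The origin $O$ has eigenvalues $\gamma,-1,-\gamma-\alpha$, where $\gamma(\gamma+\alpha)=\delta$ and $\gamma>0$. We write the saddle index as $\nu=1/\gamma=1-\varepsilon$ and use $(\varepsilon,\alpha)$ as parameters.

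We need the following computer-assisted result [9, Theorems 5 and 6 and their proofs]. On the line $\varepsilon=0$, the splitting of the separatrices changes sign across a short interval near $\alpha=1.72$. The resulting homoclinic butterfly $\Gamma$ has a separatrix value with $0.6<|A|<0.65$. The splitting is analytic in $\alpha$, so we may take an isolated zero $\alpha_*$ at which it changes sign. We write the formulas for $A>0$. For the opposite sign one composes the return map with the symmetry, which changes nothing in the ring.

The condition $A\ne0$ means that the extended unstable manifold of $O$ is transverse to the strong stable direction along the loops. Hence there is a dominated splitting $E^{ss}\oplus E^{cu}$ over $\Gamma$, with $E^{ss}$ contracting and $\dim E^{cu}=2$. It persists on nearby invariant sets of nearby systems [14].

Near $\Gamma$, the return map to a section with coordinates $(x,y)$, $|y|\le1$, has the standard form [15]

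$$
\bar x=-\mu+Ax^\nu+F_1(x,y),\qquad \bar y=y_0+F_2(x,y)\qquad(x>0),\tag{9}
$$

and is extended oddly to $x<0$. Here $\mu$ is the splitting and $|y_0|<1$. For some $\nu'>\nu+\mathrm{const}$, the functions $F_1,x\partial_xF_1,\partial_yF_1$ are $O(x^{\nu'})$. The corresponding functions for $F_2$ are $O(x^\nu)$. The return time is $\nu\log(1/|x|)+O(1)$.

For small $\varepsilon>0$ let $\ell(d)=(A/d)^{1/\varepsilon}$, the value of $x$ at which $Ax^\nu=dx$. If $A<d<d'$, both $\ell(d)$ and $\ell(d')/\ell(d)$ are exponentially small in $1/\varepsilon$. We assume $|\mu|\le\ell(1.8)$. The rectangle $|x|\le\ell(0.9)$ is then mapped into its interior. It defines attracting sets $M_p$, which continue one another and lie as close to $\Gamma$ as we wish.

*Regular zone.* The strip $\ell(1.5)\le x\le\ell(0.9)$ is mapped into itself. In the coordinates $(\log x,y)$ the map is

$$
(\log x,y)\mapsto(\log A+\nu\log x,\;y_0)+o(\varepsilon)
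$$

in the $C^1$ sense, so it is a contraction. The strip and its mirror image are attracted by two stable cycles $L_\pm$, of period $P=|\log A|/\varepsilon+O(1)$. Let $\Lambda_p$ be $M_p$ with the basins of $L_\pm$ removed.

*Chaotic zone.* The set $\Lambda_p$ meets the section in $|x|\le\ell(1.5)$. There $\partial_x\bar x\ge1.45$, $|\partial_x\bar y|\le C\,\partial_x\bar x$, and the $y$-derivatives are $o(1)$. The cone $|dy|\le2C|dx|$ is therefore invariant, and $dx$ is expanded by at least $1.4$ in it.

Every ergodic measure on $\Lambda_p$ not concentrated at $O$ thus has one positive and one zero exponent in $E^{cu}$. At $O$ the two exponents add up to $\gamma-1>0$. The area growth rate in $E^{cu}$ is continuous and has positive mean for all invariant measures. It follows that *areas in $E^{cu}$ are uniformly expanded on $\Lambda_p$*.

*An arc of constant period.* Take $\alpha_-<\alpha_*<\alpha_+$ close together, and then $\varepsilon_0$ small. Consider the parameter rectangle $[\varepsilon_0,2\varepsilon_0]\times[\alpha_-,\alpha_+]$. On its two sides $\alpha=\alpha_\pm$, the ratio $\mu/\ell(1.8)$ has opposite signs and modulus above one.

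Extend $P$ smoothly from $\{|\mu|\le\ell(1.8)\}$ to the rectangle, keeping $\varepsilon P$ close to $|\log A|$. By Sard's theorem there is a regular value $P_0$ near $|\log A|/(1.5\varepsilon_0)$. Its level set separates $\varepsilon=\varepsilon_0$ from $\varepsilon=2\varepsilon_0$, so it contains an arc joining the other two sides. We keep a subarc $p(s)$, $0\le s\le1$, along which $\mu/\ell(1.8)$ goes from $-1$ to $1$ within $[-1,1]$. On it $P=P_0$ and $\nabla P\ne0$.

*Mean depletion.* By Eq. (8), $\langle Z\rangle=\langle X^2\rangle$ for every invariant measure. Each return contributes nearly the same amount $I$ to $\int X^2d\tau$, namely the integral along one loop of $\Gamma$. On $\Lambda_p$ the return times are at least $\log(1.5/A)/\varepsilon-O(1)$, which exceeds $1.7P_0$. With $\zeta=0.8\,I/P_0$, a small number, we have along the whole arc

$$
\langle Z\rangle>\zeta\ \text{ on }L_\pm,\qquad
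\langle Z\rangle<\zeta\ \text{ for every invariant measure on }\Lambda_p.\tag{10}
$$

*Three regimes.* The arc passes through the following situations.

(a) At $s=0$ we have $\mu<0$, and $|\bar x|\ge1.4|x|$ in the chaotic zone. Thus $\Lambda_p=\{O\}$, and the separatrices tend to $L_\pm$.

(b) Somewhere $\mu=\ell(2.2)$. Then $\bar x/x=Ax^{-\varepsilon}(1+o(1))-\mu/x\ge1.05$ for $0.9\mu\le x\le\ell(1.5)$, as one sees by treating $x\le10\mu$ and $x\ge10\mu$ separately. The separatrices arrive at $x=\mp\mu$, so they still tend to $L_\pm$. Each half of $|x|\le0.9\mu$ is stretched strictly across the whole, giving a horseshoe.

(c) At $s=1$ we have $\mu=\ell(1.8)$. The interval $0<x\le1.01\mu$ is mapped into $[-\mu,0.9\mu]$. Hence $|x|\le1.01\mu$ defines a trapping region disjoint from the basins of $L_\pm$.

We now return to the full system. Apart from uniform rotations of $\theta$ and the $\beta_l$, which are isometries, it is $C^1$-close to Eq. (8) times the identity. The polydisc $|\beta_l|\le1$ is trapping. The products of trapping regions of $M_p$ with the circle and the polydisc thus define attracting sets $K_s$, which continue one another. Since the arc is compact, all smallness requirements below are uniform in $s$. They also allow a small displacement of the arc.

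## V. Quasiperiodic behavior

We use the integral manifold theorem [16] in the following form. Suppose the truncated system has a normally hyperbolic torus carrying a linear flow, with normal rates at least of order $a^2$ and all other constants bounded by powers of $1/a$. Then there is $n_0$, independent of $n$, with these properties for large $n$:

- The full system has a torus of the same stability type, at distance $O(a^{n-n_0})$ in $C^r$, parameter derivatives included.
- Every forward orbit staying within $a^{n_0}$ of this torus lies on its stable manifold.

Indeed, scaling the normal coordinates by $a^{n_0}$ makes all terms, except the linear flow and the normal linearization, smaller than a prescribed power of $a$. This is the smallness that the theorem requires.

### A. The saddle torus

On $\mathcal N$ we have $X=Y=0$. For each $J\subset\{2,\dots,m\}$ the truncated system has a torus there with $Z\approx0$, $|\beta_l|^2\approx\zeta$ for $l\in J$, and $\beta_l=0$ otherwise. Within $\mathcal N$ it is unstable precisely in the directions $\beta_l$, $l\notin J$. Let $\mathcal S_J$ be its continuation to the full system, and let $\mathcal S$ be the $m$-torus obtained for $J=\{2,\dots,m\}$.

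In the original time, the flow on $\mathcal S$ is $\dot\varphi=\Omega+\vartheta+F(\varphi,\vartheta)$, with $F=O(a^2)$ in $C^r$. The Arnold–Moser theorem [17] states that, for Diophantine $\Omega$, large $r$ and small $F$, there is a small $\vartheta$ for which this flow is conjugate to $\dot\varphi=\Omega$. We fix this $\vartheta$.

Changing $p$ changes only $W_1$, so $\mathcal S$ is the same quasiperiodic torus along the entire path. The $(X,Y)$ variables add exactly one unstable direction. Therefore $\dim W^u(\mathcal S)=m+1$.

*The basin of $\mathcal S$ is dense in the part of $\mathcal N$ under consideration.* After a transient $|Z|\ll\zeta$. Fix $n_1$ with $n_0<n_1<n-n_0-2$. From then on, Eq. (7) shows that an inequality $|\beta_l|>a^{n_1}$ persists once it holds.

In any open set, choose a point for which the set $J$ of indices that eventually satisfy this inequality is largest. Nearby points have the same $J$. Along their orbits the amplitudes with $l\in J$ grow to about $\sqrt\zeta$. Let $d_Z$ and $d_\beta$ be the upper limits of the deviations of $Z$ and of these $|\beta_l|^2$ from their values on the truncated torus. Equation (7) gives

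$$
d_Z\le o(1)\,d_\beta+O(a^{n_1}),\qquad d_\beta\le2d_Z+o(1)\,d_\beta+O(a^{n_1}),
$$

where $o(1)$ is small with $a$ and the $e$'s. Both deviations are thus $O(a^{n_1})$, and the orbits lie on $W^s(\mathcal S_J)$. That manifold has empty interior in $\mathcal N$ unless $\mathcal S_J=\mathcal S$. This proves the claim.

### B. The stable two-torus

On $\beta=0$ the truncated system has stable cycles close to $L_\pm$. Their products with the circle of $\theta$ cover a single two-torus of the ring. By Eq. (10), the passengers decay on it at a rate of order $a^2$. It therefore persists as an attracting torus $\mathcal T$.

Its basin contains a fixed neighborhood of $L_\pm$, for all $\theta$ and all $|\beta_l|\le1$. Indeed, such orbits approach $L_\pm$ so closely that the mean of $Z$ over a period exceeds $\zeta+\sum_j|e_{lj}|$ by a fixed margin. The $\beta_l$ then decay to $O(a^{n-2})$. After that the orbit enters the $a^{n_0}$-neighborhood of $\mathcal T$ and stays there.

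It remains to avoid frequency locking. The return map on $\mathcal T$ is a circle diffeomorphism. The derivative of its lift with respect to $p$ is $\varpi_1[\nabla P+o(1)]$, with $|\varpi_1|\to\infty$ as $a\to0$. The lift is thus strictly monotone along short segments through $p(s)$ in the direction of $\nabla P$. Since $P=P_0$ on the arc, the rotation numbers along all these segments cover a common interval.

Choose a quadratic irrational in that interval. A strictly monotone family takes an irrational rotation number at exactly one parameter, so this selects a point of each segment, continuously in $s$. These points define the path $w(s)$. By Herman's theorem [18], the return map is smoothly conjugate to a rotation. The rotation number is Diophantine, so the return time is cohomologous to a constant and the flow is quasiperiodic. This proves statement 1.

## VI. Route to chaos: theoretical analysis

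### A. Expansion of volumes

Let $K_s'$ be $K_s$ with the basin of $\mathcal T_s$ removed. Its orbits avoid a fixed neighborhood of $L_\pm$ at all times. By compactness, their projections to $(X,Y,Z)$ lie arbitrarily close to $\Lambda_p$ when $a$ and the $e$'s are small.

Add the directions $\theta$ and $\beta_l$ to $E^{cu}$, raising its dimension to $2+1+2(m-1)=2m+1$. In the limiting product system these directions evolve isometrically. The splitting is therefore still dominated, and volumes in $E^{cu}$ are still uniformly expanded over $\Lambda_p$.

Both properties are strict inequalities for a finite-time map, so they hold for the full system near $K'_s$. Volumes tangent to a cone around $E^{cu}$ grow there at a rate at least $c>0$, measured in the original time. Every ergodic measure on $K_s\setminus\mathcal T_s$ is supported in $K_s'$. Statement 2 follows.

Let $\mathcal A\subset K_s\setminus\mathcal T_s$ be a stable set, so that $\mathcal A\subset K_s'$. It has arbitrarily small compact forward invariant neighborhoods $\mathcal V$ in $\mathbb R^{3N}$. The directions normal to the center manifold contract strongly. Hence a small flat disc in $\mathcal V$ tangent to $E^{cu}$ has volume growth at least $c$.

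For $C^\infty$ systems, volume growth is bounded by topological entropy [19], and metric entropy is upper semicontinuous [20]. The first fact gives entropy at least $c$ in each $\mathcal V$. The second, with the variational principle, gives entropy at least $c$ in $\mathcal A$ as $\mathcal V$ shrinks.

### B. Absence of low-dimensional attractors

We claim that *$\mathcal A$ meets $\mathcal N$*. We work on the center manifold and lift $\theta$ to $\mathbb R$.

Domination over $\Gamma$ provides a cone field $\mathcal C$ around $E^{cu}$ and constants $\tau_0,C_0,d_0$ with two properties.

- Suppose two points near $\Gamma$, at distance at most $d_0$, are joined by a chord outside $\mathcal C$. Then so are their preimages under the time-$\tau_0$ map, and the distance is multiplied by a factor between $2$ and $C_0$.
- Consider an arc of $\Gamma$ containing at most one incoming and one outgoing branch of $O$. Its chords of length at most $2C_0d_0$ lie well inside $\mathcal C$, with arbitrary $\theta$ and $\beta$ components allowed. This holds because its tangents lie in $E^{cu}$ and its two tangents at $O$ are independent.

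These constants depend only on $\Gamma$. We may therefore assume that the arc in Sec. IV was chosen so that all orbits under consideration follow $\Gamma$ at a distance much smaller than $d_0$.

Suppose the claim fails. Then $\mathcal A$ has a small forward invariant neighborhood $\mathcal V$ at positive distance from $\mathcal N$. Take a small flat $(2m+1)$-disc $D\subset\mathcal V$ whose chords all lie in $\mathcal C$. The volume of its images grows exponentially.

Cut each loop of $\Gamma$ by a section. Near $O$, the pair $(X,Y)$ obeys a hyperbolic linear equation with a small perturbation of its coefficients, because $\mathcal N$ is invariant. An orbit that stays near $O$ thus tends to $\mathcal N$. So every orbit from $D$ crosses the sections infinitely often. Since $D$ is connected, all of these orbits follow the same sequence of loops.

Partition the lifted space into cells of diameter at most $d_0$, periodically in $\theta$, so that no cell is cut by a section. At a time $\tau$ that is a multiple of $\tau_0$, group the points of the image of $D$ by their cell and by their number of crossings. Both the range of $\theta$ and the number of crossings are $O(\tau)$. Hence there are $O(\tau^2)$ groups.

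Any two points of one group are joined by a chord in $\mathcal C$. Otherwise, follow them backward. Their chord stays outside $\mathcal C$ while it is short, whereas the chords of $D$ lie in $\mathcal C$. So at some step it is outside $\mathcal C$ and has length between $d_0$ and $C_0d_0$. Until then the two orbits have crossed the sections together, and they have the same sequence of loops. They are therefore following one and the same arc of $\Gamma$. The second property puts their chord in $\mathcal C$, a contradiction.

Each group is thus a Lipschitz graph over a bounded part of $E^{cu}$, and has bounded volume. The image of $D$ has volume $O(\tau^2)$. This contradicts exponential growth and proves the claim.

By Sec. V A, there are points arbitrarily close to $\mathcal A$ whose orbits tend to $\mathcal S$. Lyapunov stability forces $\mathcal A$ to meet $\mathcal S$. Every orbit is dense in $\mathcal S$, so $\mathcal S\subset\mathcal A$. Stability then gives $W^u(\mathcal S)\subset\mathcal A$. A nonempty intersection of two stable sets is stable, so at most one attractor contains $\mathcal S$. An attractor that meets $\mathcal T_s$ equals $\mathcal T_s$. This proves statement 3.

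The passengers are excited on the whole of the second attractor. By Eq. (10), there is a time $\tau_1$ over which the mean of $\zeta-Z$ is uniformly positive near $\Lambda_p$. For a small $\beta_*>0$ independent of $a$, the time-$\tau_1$ map near $K_s'$ therefore sends $\{\min_l|\beta_l|\ge\beta_*\}$ into its interior. This region contains $\mathcal S$, so by minimality it contains the attractor. On $\mathcal T_s$, in contrast, $\beta_l=O(a^{n-2})$.

### C. Explosion and boundary crisis

In regimes (a) and (b) of Sec. IV, the separatrices of $O$ reach a small neighborhood of $L_\pm$ in finite time. Hence $W^u(\mathcal S)$ meets the basin of $\mathcal T_s$. By statement 3, there is no second attractor.

In regime (a), $K_s'$ projects close to $O$. The only solution of the $(X,Y)$ equations that stays small at all times is zero, so $K_s'\subset\mathcal N$.

In regime (b), the two strips of the horseshoe are bounded away from $x=0$, and return times are bounded. The strict stretching persists for all values of $\theta$ and $\beta$. Thus the image of any curve crossing one strip contains curves crossing both. Nested subcurves realize every sequence of loops. This gives a compact invariant set off $\mathcal N$ whose return map, in the double cover, has the full two-symbol shift as a factor. Its entropy is positive.

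In regime (c), the inner trapping region persists and is disjoint from $\mathcal T_s$. It contains a stable set, and hence the second attractor.

All three conclusions hold on neighborhoods of the corresponding values of $s$. This proves statement 4 and completes the proof of the theorem. ∎

## VII. Further remarks

The theorem does not cover the particular ring of Ref. [4], with $N=3$ and nearest-neighbor coupling. Our weights have long range and may have both signs, although their departure from that coupling can be arbitrarily small. The explosion is organized by a homoclinic butterfly of the amplitude equations, whereas the one proposed in Ref. [4] is heteroclinic. The two routes share the order of events and the coexistence of the new attractor with a stable torus.

The result concerns a trapping region near a synchronous equilibrium, together with its mirror image. Other attractors may exist elsewhere in phase space. The amplitudes and parameter intervals given by the proof are very small. Its only computer-assisted ingredient is the published result of Ref. [9].

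We have bounded the topological dimension, and hence the Hausdorff dimension, without assuming the Kaplan–Yorke conjecture. We have not determined the information dimension of a physical measure, nor the number of positive exponents.

In the full ring, the explosion and the crisis may be spread over intervals containing infinitely many bifurcations. The proof does not need to describe them, because volume expansion holds throughout. It also matters that the regular attractor is only a two-torus. A torus with three or more frequencies could itself carry weak low-dimensional chaos under perturbation [21].

## VIII. Conclusions

A direct route from quasiperiodicity to high-dimensional chaos, found numerically in coupled Lorenz oscillators with dimension near four, has been proved for rings with weighted coupling and for any dimension. The starting point is always a two-torus. The first chaotic attractor in the trapping region can have topological dimension above $N/32$, and no low-dimensional chaotic attractor occurs there at any point of the path.

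The jump is due to waves that are damped on the torus and excited on the entire chaotic set. They are already active during chaotic transients, so the attractor is high dimensional from the moment it exists.

## References

[1] H.-T. Moon, Phys. Rev. Lett. **79**, 403 (1997).

[2] J. Yang, Phys. Rev. E **61**, 6521 (2000).

[3] D. Pazó and M. A. Matías, *Direct transition to high-dimensional chaos through a global bifurcation*, Europhys. Lett. **72**, 176 (2005).

[4] D. Pazó and M. A. Matías, *From quasiperiodicity to high-dimensional chaos without intermediate low-dimensional chaos*, arXiv:0909.1260.

[5] L. P. Shilnikov and D. V. Turaev, Comput. Math. Appl. **34**, 173 (1997).

[6] C. Bonatti, A. Pumariño, and M. Viana, C. R. Acad. Sci. Paris Sér. I **325**, 883 (1997).

[7] A. L. Shilnikov, L. P. Shilnikov, and D. V. Turaev, Int. J. Bifurcation Chaos **3**, 1123 (1993).

[8] E. Karatetskaia, A. Kazakov, K. Safonov, and D. Turaev, *Analytic proof of the emergence of new type of Lorenz-like attractors from the triple instability in systems with $\mathbb Z_4$-symmetry*, arXiv:2408.06066.

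[9] M. J. Capiński, D. Turaev, and P. Zgliczyński, Nonlinearity **31**, 5410 (2018); arXiv:1711.10404.

[10] L. P. Shilnikov, Uspekhi Mat. Nauk **36**(4), 240 (1981).

[11] V. G. LeBlanc and W. F. Langford, Arch. Rational Mech. Anal. **136**, 305 (1996).

[12] E. Nijholt, T. Pereira, F. C. Queiroz, and D. Turaev, Commun. Math. Phys. **401**, 2715 (2023).

[13] E. Ott and J. C. Sommerer, Phys. Lett. A **188**, 39 (1994); P. Ashwin, J. Buescu, and I. Stewart, Nonlinearity **9**, 703 (1996).

[14] D. V. Turaev and L. P. Shilnikov, Sb. Math. **189**, 291 (1998); Dokl. Math. **77**, 17 (2008).

[15] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics*, Parts I and II (World Scientific, 1998, 2001); A. J. Homburg and B. Sandstede, in *Handbook of Dynamical Systems*, Vol. 3 (Elsevier, 2010).

[16] J. K. Hale, Ann. Math. **73**, 496 (1961); *Ordinary Differential Equations* (Wiley, 1969), Chap. VII.

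[17] J. Moser, Ann. Scuola Norm. Sup. Pisa **20**, 499 (1966); H. W. Broer, G. B. Huitema, and M. B. Sevryuk, *Quasi-Periodic Motions in Families of Dynamical Systems* (Springer, 1996).

[18] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979).

[19] Y. Yomdin, Israel J. Math. **57**, 285 (1987).

[20] S. E. Newhouse, Ann. Math. **129**, 215 (1989).

[21] S. Newhouse, D. Ruelle, and F. Takens, Commun. Math. Phys. **64**, 35 (1978).
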